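\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\pa{\partial}
\def\dd{\,\mathrm{d}}
\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\HH{\mathrm{H}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\Reg{\mathcal{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

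\title[Critical primitive equations]{The exact threshold of global well-posedness for monotone flows of the primitive equations with critical horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two-dimensional primitive equations with the critical horizontal dissipation $\nu|\pa_x|$ are known to be globally well-posed for small data, and ill-posed near some large shear flows.

We locate this transition exactly for monotone flows whose vorticity is constant on the walls. If the initial vorticity $\omega_0$ takes values in $[a,b]$ with $a>0$, the system is globally well-posed for $\nu>\Gamma(a,b)$ and ill-posed for $\nu<\Gamma(a,b)$, where $\Gamma$ is an explicit algebraic function. In particular, such flows are global if $\osc\omega_0\le4\nu$ or if $\omega_0\le6\sqrt3\,\nu$, and well-posedness fails for any larger constant. The data need not be close to a shear flow, and the velocity may be arbitrarily large compared with $\nu$.
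\end{abstract}

\maketitle

\section{Introduction}

\subsection{The primitive equations}
The primitive equations model thin layers of fluid, such as the ocean and the atmosphere. They arise from the Navier--Stokes equations when the vertical momentum equation is replaced by the hydrostatic balance. The vertical velocity is then recovered from incompressibility at the cost of one horizontal derivative, and well-posedness depends on whether the dissipation makes up for this loss.

With full viscosity the three-dimensional system is globally well-posed \cite{CT}, and horizontal viscosity alone is enough \cite{CLT}. Without viscosity, the Kelvin--Helmholtz instability makes the system ill-posed in Sobolev spaces \cite{Ren,HKN}, and smooth solutions can blow up \cite{CINT,Wong}.

\subsection{Fractional dissipation}
Abdo, Lin and Tan \cite{ALT} connected these regimes through the system
\begin{equation}\label{FPE}
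\pa_tu+u\pa_xu+w\pa_zu+\pa_xp+\nu\Lambda^\alpha u=0,\qquad \pa_zp=0,\qquad \pa_xu+\pa_zw=0
\end{equation}
on $\Omega=\T\times[0,1]$. Here $\T=\R/\mathbb Z$, $\Lambda=(-\pa_x^2)^{1/2}$, and $w=0$ on the walls $\pa\Omega=\{z=0,1\}$. The velocity lies in the space $\HH$ of $L^2$ functions with zero vertical mean, and $\omega=\pa_zu$ is the vorticity. The known results are as follows.
\begin{itemize}
\item For $\alpha<1$ the system is ill-posed \cite{ALT}.
\item For $\alpha>1$ it is globally well-posed. This was proved for $\alpha\ge\frac65$ in \cite{ALT}, for $\alpha\ge\alpha_*\approx1.1108$ by Tan and Ye \cite{TY}, and in the whole range by Lin and Tan \cite{LT}.
\item For $\alpha=1$ it is ill-posed near large unstable shear flows, and globally well-posed if $\|\omega_0\|_{L^\infty}$ and a Sobolev norm of $u_0$ are small compared with $\nu$ \cite{ALT}. In \cite{TY} only $\|\omega_0\|_{L^\infty}$ has to be small, with a bound that may depend on Sobolev norms of the data.
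\end{itemize}
Thus the case that remains is $\alpha=1$, where the position of the transition is not known. The global results at this exponent absorb the nonlinearity into the dissipation. The critical Burgers and quasi-geostrophic equations are regular without any smallness \cite{KNS,KNV,CV}, but the proofs use their scalar structure.

\subsection{Main results}
For $0<a<b$, the condition $a\le\omega\le b$ is preserved by \eqref{FPE}. Define
\begin{equation}\label{Gamma}
\Gamma(a,b)^2=\frac14\max_{0\le d\le1}\ d\,\big(a+(b-a)d\big)\big(b-a-(2b-a)d\big),\qquad \Gamma(a,b)>0.
\end{equation}
We show that $\Gamma(a,b)$ is the largest Kelvin--Helmholtz growth rate, per unit wave number, of a shear flow with vorticity in $[a,b]$. Our main theorem says that any larger viscosity gives global well-posedness. Classical solutions are defined in Definition~\ref{def:sol}.

\begin{theorem}[Global well-posedness above the threshold]\label{thm:GWP}
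Let $\alpha=1$, $0<a<b$ and $\nu>\Gamma(a,b)$. There is $\eps_*=\eps_*(a,b,\nu)>0$ such that \eqref{FPE} has a unique global classical solution for every $u_0\in C^\infty(\Omega)\cap\HH$ with
\begin{equation}\label{data}
a\le\omega_0\le b\quad\text{in }\Omega,\qquad \osc_{\pa\Omega}\omega_0\le\eps_*.
\end{equation}
If $u,\tilde u$ are two such solutions whose initial vorticities have $C^2$ norm at most $N$, then
\begin{equation}\label{Lip}
\|u-\tilde u\|_{L^\infty(0,T;L^2)}+\|u-\tilde u\|_{L^2(0,T;H^{1/2}_xL^2_z)}\le C(a,b,\nu,N,T)\,\|u_0-\tilde u_0\|_{L^2}.
\end{equation}
\end{theorem}

Below the threshold, \eqref{Lip} fails in the same class of data, even locally in time and with any loss of derivatives.

\begin{theorem}[Ill-posedness below the threshold]\label{thm:ill}
Let $\alpha=1$, $0<a<b$ and $0<\nu<\Gamma(a,b)$. There is a smooth shear flow $U(z)\in\HH$, with $a<U'<b$ and $U'(0)=U'(1)$, that has the following property. For all $T,s,C>0$ there is a smooth $v_0\in\HH$, with $\pa_zv_0=0$ near the walls, such that for all small $\eps>0$ no classical solution on $[0,T]$ with datum $U+\eps v_0$ satisfies
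\begin{equation}\label{Lipfail}
\|u-U\|_{L^2(0,T;H^{1/2}_xL^2_z)}\le C\|\eps v_0\|_{H^s}.
\end{equation}
\end{theorem}

\begin{corollary}[Optimal constants]\label{cor}
Let $\alpha=1$, and let $u_0\in C^\infty(\Omega)\cap\HH$ have positive vorticity that is constant on $\pa\Omega$. If
\[
\osc_\Omega\omega_0\le4\nu\qquad\text{or}\qquad \|\omega_0\|_{L^\infty}\le6\sqrt3\,\nu,
\]
then \eqref{FPE} has a unique global classical solution. If either constant is increased, the class contains a shear flow near which \eqref{FPE} is ill-posed in the sense of Theorem~\ref{thm:ill}.
\end{corollary}

Table~\ref{tab} compares these statements with the earlier ones.

\begin{table}[ht]
\caption{The critical case $\alpha=1$. In the last two rows, $0<a\le\omega_0\le b$ and $\omega_0$ is constant on the walls.}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline\hline
Regime & Behavior & Reference\\ \hline
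Small data & Global well-posedness & \cite{ALT,TY}\\
Near large unstable shear flows & Ill-posedness & \cite{ALT}\\ \hline
$\nu>\Gamma(a,b)$ & Global well-posedness & Theorem \ref{thm:GWP}\\
$\nu<\Gamma(a,b)$ & Ill-posedness & Theorem \ref{thm:ill}\\ \hline\hline
\end{tabular}
\end{table}

\begin{remark}
Theorem~\ref{thm:GWP} has two structural hypotheses. The vorticity has one sign (the negative sign follows from $(x,u)\mapsto(-x,-u)$), and its values on the two walls are nearly one constant. We do not know whether they can be removed, and we do not treat $\nu=\Gamma(a,b)$. The wall hypothesis enters the a priori estimate only at the last step. Without it, we still prove that the vorticity near a point of concentration lies asymptotically between its extreme wall values (Proposition~\ref{prop:range}).
\end{remark}

The proof of Theorem~\ref{thm:GWP} is not perturbative. Linear stability of all shear flows in the class yields an $\eps$-regularity theorem in the spirit of \cite{CKN}. It then remains to exclude nontrivial blow-up limits. For this we use the functional
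\[
\chi(t,x,z)=\int_z^1\frac{\mathrm{d}z'}{u(t,x,z')-u(t,x,0)},
\]
which is convex in $u$ and satisfies a scalar drift-diffusion equation without pressure. It gives a barrier at the walls. It also shows that in a blow-up limit the vertical velocity takes both signs at every interior height. A strong maximum principle then forces the extreme values of the vorticity to come from the walls. So the limit is close to a Couette flow, which contradicts $\eps$-regularity.

Integrals of $1/(u-c)$ are classical in the inviscid theory of long waves, where they give Teshukov's Riemann invariants \cite{Tes}. Our use of convexity follows the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC}, and the barrier in Lemma~\ref{lem:barrier} is modeled on that of Silvestre \cite{Sil}.

\subsection{Outline of the paper}
Section~\ref{sec:pre} contains the preliminaries. In Section~\ref{sec:ill} we compute the largest growth rate and prove Theorem~\ref{thm:ill}. Section~\ref{sec:partial} establishes partial regularity estimates that are uniform as $\alpha\downarrow1$, and Section~\ref{sec:conc} excludes concentration. In Section~\ref{sec:wp} we pass to the limit and prove Theorem~\ref{thm:GWP} and Corollary~\ref{cor}. Appendix~\ref{app} proves the Schauder estimates.

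\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\|\cdot\|_s$ for that of $H^s_xL^2_z$. Subscripts $t,x,z$ denote derivatives. Functions on $\T$ are viewed as periodic functions on $\R$, so that
\[
\Lambda^\alpha g(x)=c_\alpha\,\mathrm{p.v.}\!\int_\R\frac{g(x)-g(y)}{|x-y|^{1+\alpha}}\dd y.
\]
A constant is \emph{universal} if it depends only on $a,b,\nu$. Distances between points $P=(t,x)$ are measured in the maximum norm, and
\[
Q_\rho(P)=\big([t-\rho,t]\cap[0,\infty)\big)\times[x-\rho,x+\rho].
\]

\begin{definition}\label{def:sol}
Let $\alpha=1$. A \emph{classical solution} on $[0,T]$ is a function $u\in C([0,T];\HH)$ that satisfies \eqref{FPE} almost everywhere, with $\omega$ bounded and
\[
u_x,\ \Lambda^{1/2}\omega,\ \omega_z\in L^\infty(0,T;L^2)\cap L^2(0,T;H^{1/2}_xL^2_z).
\]
\end{definition}
This is the class of \cite[Definition 2]{ALT}, except that the highest norms are only required to be bounded in time.

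We use two results from the literature on \eqref{FPE}. First, for $1<\alpha<\frac32$ every $u_0\in C^\infty(\Omega)\cap\HH$ generates a solution in $C^\infty([0,\infty)\times\Omega)$. Indeed, \cite[Theorem 1.1]{LT} gives a global solution with $\Lambda^\alpha\omega\in L^2(0,T;L^2)$, and \cite[Theorem 4.11]{ALT} then propagates all derivatives. Second, by \cite[Lemma 2.3]{ALT},
\begin{equation}\label{Leib}
\|\Lambda^{1/2}(gh)\|_{L^2_x}\le C\|g\|_{L^\infty_x}\|\Lambda^{1/2}h\|_{L^2_x}+C\|g_x\|_{L^2_x}\|h\|_{L^2_x}.
\end{equation}

The vorticity of a smooth solution satisfies
\[
D\omega=0,\qquad D:=\pa_t+u\pa_x+w\pa_z+\nu\Lambda^\alpha .
\]
By the maximum principle, the bounds $a\le\omega\le b$ persist, and they imply $|u|\le b$. Since $w=0$ on the walls, $\omega|_{\pa\Omega}$ stays between the extreme values of $\omega_0|_{\pa\Omega}$. The \emph{reflection}
\begin{equation}\label{refl}
(u,w,\omega)(t,x,z)\mapsto(-u,-w,\omega)(t,-x,1-z)
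\end{equation}
maps solutions to solutions.

\subsection{The stream function}
Let $\psi=\int_0^zu\dd z'$, so that $w=-\psi_x$. Let $E$ be the space of functions in $C^{3/4}[0,1]$ that vanish at both endpoints. Integrating \eqref{FPE} in $z$ gives $p_x=2\int_0^1\psi_x\dd u$, where $\mathrm du=\omega\dd z$, and
\begin{equation}\label{psi}
\psi_t+\B_u\psi_x+\nu\Lambda^\alpha\psi=0.
\end{equation}
Here, for $\phi$ vanishing at both endpoints,
\begin{equation}\label{B}
\B_v\phi=v\phi-2\int_0^z\phi\dd v+2z\int_0^1\phi\dd v=-v\phi+2\int_0^zv\phi'\dd z'-2z\int_0^1v\phi'\dd z'.
\end{equation}
Young's inequality for Stieltjes integrals \cite{You} states that
\begin{equation}\label{Young}
\Big|\int_{z_1}^{z_2}(\phi-\phi(z_1))\dd v\Big|\le C[\phi]_{C^{3/4}}[v]_{C^{3/4}}|z_2-z_1|^{3/2}.
\end{equation}
Hence $\|\B_v\|_{E\to E}\le C\|v\|_{C^{3/4}}$.

Let $\U$ be the set of Lipschitz functions $U$ on $[0,1]$ with zero mean and $a\le U'\le b$. It is compact in $C^{3/4}$. If $V$ is the difference of two elements of $\U$ and $\Psi=\int_0^zV$, then $|V'|\le b$, and interpolation gives
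\begin{equation}\label{interp}
\|V\|_{L^\infty}\le C\|\Psi\|_E^{4/5},\qquad \|V\|_{C^{3/4}}\le C\|\Psi\|_E^{1/5},\qquad \|\Psi\|_E\le C\|V\|_{L^2}^{2/3}.
\end{equation}
Thus \eqref{psi} is a quasilinear system in $E$ whose coefficient is a bounded operator depending H\"older continuously on $\psi$.

\subsection{Schauder estimates}
Fix $0\le\gamma<\nu$ and $M\ge1$. An operator $B$ on a complex Banach space $X$ is \emph{admissible} if $\|B\|\le M$ and $\|e^{isB}\|\le Me^{\gamma|s|}$ for all real $s$. In the next lemma, H\"older norms refer to the variable $x$, and constants depend only on $\gamma,\nu,M,\kappa$.

\begin{lemma}\label{lem:Sch}
Let $\nu\le\mu\le M$ and $1\le\alpha\le\frac{21}{20}$. Let $\phi$ be a smooth $X$-valued function on $I\times\R$, with bounded derivatives, such that $\phi_t+B\phi_x+\mu\Lambda^\alpha\phi=G$. Here $I=[-\tau,0]$.

\emph{(a)} If $B$ is constant and admissible, then
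\[
\sup_I\|\phi\|_{C^{11/10}}\le C\Big(\|\phi(-\tau)\|_{C^{11/10}}+\sup_I\|\phi\|_{L^\infty}+\sup_I\|G\|_{C^{1/10}}\Big).
\]

\emph{(b)} Let $\tau\le1$ and $0<\kappa<1$. Suppose that on $I\times[-1,1]$ the operators $B(t,x)$ are admissible and $\|B(t,x)-B(s,y)\|\le M(|x-y|^{1/5}+|t-s|^{1/15})$. Suppose that
\[
\|\phi(t)\|_{L^\infty(\R)}+\|\phi(t)\|_{C^{1/5}[-1,1]}+\|G(t)\|_{C^{1/10}[-1,1]}\le A\qquad(t\in I).
\]
If $\tau<1$, suppose also that $\|\phi(-\tau)\|_{C^{11/10}}\le A$. Then $\|\phi(t)\|_{C^{11/10}[-\kappa,\kappa]}\le CA$ for $t\in I\cap[-\kappa,0]$.
\end{lemma}

The proof is given in Appendix~\ref{app}.

\section{Ill-posedness below the threshold}\label{sec:ill}

\subsection{The largest growth rate}
Let $U\in\U$. On $E$, the operator $\B_U$ is multiplication by $U$ plus a compact operator. So its nonreal spectrum consists of eigenvalues. An eigenfunction is Lipschitz, and $(U-c)\phi'-U'\phi$ is constant. Therefore a nonreal number $c$ belongs to the spectrum exactly when
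\begin{equation}\label{disp}
\int_0^1(U-c)^{-2}\dd z=0,
\end{equation}
and the eigenfunction is $\phi=(U-c)\int_0^z(U-c)^{-2}\dd z'$. This is the dispersion relation of \cite{Ren}. Its roots come in conjugate pairs.

\begin{proposition}\label{prop:Gamma}
The maximum of $\im c$ over all $U\in\U$ and all nonreal roots of \eqref{disp} equals $\Gamma(a,b)$. It is attained by a profile with slopes $a,b,a$ on three consecutive intervals of positive length.
\end{proposition}

\begin{proof}
First let $U$ have slopes $a,b,a$ on intervals of lengths $h_0,d,h_1\ge0$, with values $U_0,\dots,U_3$ at the endpoints. Put $A=a+(b-a)d$. Computing the integral turns \eqref{disp} into
\[
A(U_1-c)(U_2-c)=(b-a)d\,(U_0-c)(U_3-c).
\]
After a shift, $U_2=-U_1=bd/2$ and $(U_0-c)(U_3-c)=(c-m)^2-A^2/4$, where $m=a(h_1-h_0)/2$. The equation is quadratic with leading coefficient $a$. It has nonreal roots exactly when the right side of
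\[
(\im c)^2=\tfrac14dA\big(b-a-(2b-a)d\big)-\tfrac14(b-a)dA\,(h_1-h_0)^2
\]
is positive, and then this formula holds. The largest value is $\Gamma(a,b)^2$, attained with $h_0=h_1>0$ and $d>0$.

It remains to show that a maximizer has this form. A maximizer $(U,c)$ exists by compactness. Put $g=\im c>0$ and $Y(s)=(U(gs)-\re c)/g$ for $0\le s\le1/g$. Then $Y$ solves the control problem
\[
Y'\in[a,b],\qquad Z'=(Y-i)^{-2},\qquad Z=0\text{ at both ends},\qquad Y\text{ free at both ends},
\]
in the least positive time. Indeed, any trajectory of duration $1/g'$ rescales to an element of $\U$ with a root of imaginary part $g'$.

Pontryagin's maximum principle \cite{Pon} gives a real costate $\pi(s)$ vanishing at both ends, and constants $\lambda\in\mathbb C$, $\lambda_0\ge0$, with $(\pi,\lambda)\not\equiv0$, such that
\[
\pi Y'=\max\{a\pi,b\pi\}=\lambda_0-\re\big(\lambda(Y-i)^{-2}\big)=:H(Y).
\]
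If $\lambda=0$, then $\lambda_0=0$ and $\pi\equiv0$, so $\lambda\ne0$. Hence $(Y^2+1)^2H(Y)$ is a nonzero polynomial. It has either degree at most two, or degree four and a positive leading coefficient. It vanishes at both end values of the increasing function $Y$. So $H$ changes sign at most twice along the trajectory, and if it does so twice, the signs are $-,+,-$. Since $Y'=a$ where $H<0$ and $Y'=b$ where $H>0$, the slopes are $a,b,a$, with some intervals possibly empty.
\end{proof}

\begin{lemma}\label{lem:group}
Let $\gamma>\Gamma(a,b)$. There is $M$ such that $\B_U$ is admissible on $E$ and on $L^2(0,1)$ for every $U\in\U$.
\end{lemma}

\begin{proof}
On $L^2$ we use the first formula in \eqref{B}. Let $\mathcal C$ be the boundary of the rectangle $|\re c|\le M_0$, $|\im c|\le\gamma$, where $M_0>b$ exceeds the norms of all the $\B_U$. By Proposition~\ref{prop:Gamma}, $\mathcal C$ encloses their spectra on $E$. The family $\{\B_U\}$ is compact in the operator norm of $E$, so the resolvents are uniformly bounded on $\mathcal C$.

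Write $\B_U=U+K$ and $R=(U-c)^{-1}$. The operator $K$ maps $L^2\to L^\infty$ and $L^\infty\to E$, with uniform bounds. Thus nonreal eigenvalues on $L^2$ have eigenfunctions in $E$, and the identity
\[
(\B_U-c)^{-1}=R-RKR+(\B_U-c)^{-1}KRKR
\]
bounds the resolvent on $L^2$. In both spaces, the Cauchy integral of $e^{isc}$ over $\mathcal C$ gives the claim.
\end{proof}

\subsection{Nonlinear ill-posedness}
We pass from the linear to the nonlinear problem by a limiting argument of the kind used in \cite{GN}.

\begin{proof}[Proof of Theorem~\ref{thm:ill}]
Choose $a<a'<b'<b$ with $\Gamma(a',b')>\nu$, and smooth the two corners of the extremal profile for $(a',b')$. By Hurwitz's theorem we obtain a smooth $U\in\U$, with $a<U'<b$ and $U'=a'$ near both walls, for which \eqref{disp} has a root with $\im c>\nu$. The eigenfunction satisfies $\phi''=U''\phi/(U-c)$, so $\phi''=0$ near the walls. Let $v_0=\re(\phi'e^{ikx})$ with $k\in2\pi\mathbb N$.

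Suppose that \eqref{Lipfail} holds along a sequence $\eps\to0$. Put $V=(u-U)/\eps$ and $\Psi=\int_0^zV$. Then
\[
\Psi_t+\B_U\Psi_x+\nu\Lambda\Psi=-\eps\B_V\Psi_x.
\]
By the second formula in \eqref{B}, the Fourier coefficient of the right side at frequency $k$ has $L^2_z$ norm at most $C_k\eps\|V\|_{1/2}^2$. This tends to zero in $L^1(0,T)$. Hence the coefficient of $\Psi$ at frequency $k$ converges in $C([0,T];L^2_z)$ to $\frac12e^{-ikct-\nu kt}\phi$. Now \eqref{Lipfail} gives $\|e^{k(\im c-\nu)t}\|_{L^2(0,T)}\le C'k^s$, with $C'$ independent of $k$. This is false for large $k$.
\end{proof}

\section{Partial regularity}\label{sec:partial}

From now on $\nu>\Gamma(a,b)$, and we fix $\gamma$ between these two numbers. Fix also $N\ge1$. Let $\F$ be the family of smooth solutions of \eqref{FPE} with
\[
1<\alpha\le\alpha_0,\qquad a\le\omega_0\le b,\qquad \|\omega_0\|_{C^2}\le N.
\]
Here $\alpha_0\le\frac{21}{20}$ is chosen in Lemma~\ref{lem:sub}. The family is invariant under \eqref{refl}. Our goal is a uniform bound for the \emph{slope}
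\[
S(t,x)=\|\psi_x(t,x,\cdot)\|_E.
\]
Choose $r_0=r_0(N)\le1/N$ so that $S(0,\cdot)\le1/r_0$. All constants in this section, except $r_0$ and $\alpha_0$, are universal.

\emph{Rescaling} at scale $\rho$ about $P$ replaces $u$ by $u(P+\rho\,\cdot\,,z)$. It multiplies $w$ and $S$ by $\rho$, and replaces $\nu$ by $\mu=\nu\rho^{1-\alpha}$. If $\rho\le r_0$, the first two $x$-derivatives of the rescaled initial vorticity are bounded by $1$.

\subsection{Local estimates}

\begin{lemma}\label{lem:sub}
If $\alpha_0$ is close enough to $1$, there are numbers $\ell_\alpha\in(0,r_0]$ with $\ell_\alpha^{1-\alpha}\le C$ such that $S\le1/\ell_\alpha$ for every member of $\F$ with exponent $\alpha$.
\end{lemma}

\begin{proof}
Let $K\ge2$ be large and $\ell=K^{-1/(\alpha-1)}$. Then $\ell\le r_0$ if $\alpha_0$ is close to $1$. The function $\phi(t,x)=\psi(\ell t/K,\ell x)$ solves $\phi_t+\nu\Lambda^\alpha\phi=-K^{-1}\B_u\phi_x$. On a finite time interval, put $A=\sup_t\|\phi\|_{C^{11/10}}$ and $A_1=\sup\|\phi_x\|_E$. Interpolation gives $A_1^{11/10}\le CA$, and \eqref{interp} gives $[\B_u]_{C^{1/10}}\le CA_1^{1/10}$. Hence $\|\B_u\phi_x\|_{C^{1/10}}\le CA$. Lemma~\ref{lem:Sch}(a) with $B=0$ yields $A\le C+CA/K$. For a universal $K$ we get $A_1\le C_1$ with $C_1\ge1$, and we take $\ell_\alpha=\ell/C_1$.
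\end{proof}

Consequently $\nu\le\mu\le C$ at all scales $\rho\in[\ell_\alpha,r_0]$. Let
\[
f=u|_{z=0},\qquad v=u-f,\qquad\text{so that}\quad az\le v\le bz.
\]
Subtracting the equation on the wall from \eqref{FPE}, and using $v_x+f_x=-w_z$, we find
\begin{equation}\label{fv}
f_t+ff_x+\nu\Lambda^\alpha f=-p_x,\qquad v_t+fv_x+\nu\Lambda^\alpha v=vw_z-wv_z.
\end{equation}
For $P=(t,x)$ and $R\le t$, we measure the distance from shear flows by
\[
\V(P,R)=R^{-3}\int_{t-R}^t\int_{x-R}^{x+R}\int_{x-R}^{x+R}\|u(s,y)-u(s,y')\|_{L^2_z}^2\dd y\dd y'\dd s.
\]

\begin{lemma}\label{lem:local}
Let $\ell_\alpha\le\rho\le r_0$, and suppose that $S\le2/\rho$ on $Q_{\rho/2}(P)$. After rescaling at scale $\rho$, the maps $\psi_x$ (into $E$) and $u$ (into $C[0,1]$) have a universal modulus of continuity on $Q_{\rho/4}(P)$. On this cylinder, in the original variables,
\begin{equation}\label{nearwall}
|w|\le Cz/\rho,\qquad |\psi_x-zf_x|\le Cz^{3/2}/\rho.
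\end{equation}
Moreover, there are $s_0\in(0,\frac14)$ and $c>0$ such that, if $S(P)=1/\rho$, then
\begin{equation}\label{persist}
S>\frac1{2\rho}\ \text{ on }Q_{s_0\rho}(P),\qquad\text{and}\qquad \V(P,s_0\rho)\ge c\ \text{ provided }t\ge s_0\rho.
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$. We work on nested cylinders between $Q_{1/2}$ and $Q_{1/4}$. Let $\psi^\eta$ be the mollification of $\psi$ in $x$ at scale $\eta$. Then $\|\psi-\psi^\eta\|_E\le2\eta$, and $\|\pa_t\psi^\eta\|_E\le C\eta^{-2}$ by \eqref{psi}. Thus $\psi$ is $\frac13$-H\"older in $t$. By \eqref{interp}, $u$ is $\frac15$-H\"older in $x$ and $\frac1{15}$-H\"older in $t$, with values in $C^{3/4}$. Lemmas~\ref{lem:group} and \ref{lem:Sch}(b) now bound $\psi$ in $C^{11/10}_x(E)$. By interpolation, $\psi_x$ is H\"older continuous in $(t,x)$.

By \eqref{Young}, $p_x$ is bounded in $C^{1/10}_x$. Lemma~\ref{lem:Sch}(b), applied to the first equation in \eqref{fv} with $B=f$, gives $|f_x|\le C$. Next fix $z$ and put $\bar v=\int_0^zv\dd z'=\psi-zf$. Then
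\[
\bar v_t+f\bar v_x+\mu\Lambda^\alpha\bar v=vw-2\int_0^zw\dd v.
\]
Both $v$ and $w$ vanish at $z=0$ and are bounded in $C^{1/10}_x(C^{3/4}_z)$. By \eqref{Young}, the right side is $O(z^{3/2})$ in $C^{1/10}_x$. Also $|\bar v|\le Cz^2$ everywhere, $[\bar v]_{C^{1/5}_x}\le Cz^{7/4}$ locally, and the initial value of $\bar v$ is $O(z^2)$ in $C^2_x$. Lemma~\ref{lem:Sch}(b) gives $|\bar v_x|\le Cz^{3/2}$, which proves \eqref{nearwall}.

Finally, choose $s_0$ so that $\|\psi_x-\psi_x(P)\|_E\le\frac14$ on $Q_{s_0}$. If $S(P)=1$, then on this cylinder $S\ge\frac34$ and $\|\psi(s,y)-\psi(s,y')\|_E\ge\frac34|y-y'|$. The last inequality in \eqref{interp} gives \eqref{persist}.
\end{proof}

\subsection{The regularity scale}
Define
\[
r(P)=\min\Big\{r_0,\ \inf_{P'\in[0,\infty)\times\R}\big(|P-P'|+1/S(P')\big)\Big\}.
\]
The function $r$ is $1$-Lipschitz, $r\ge\ell_\alpha$, and $S\le1/r$. Lemma~\ref{lem:local} applies at every $P$ with $\rho=r(P)$. The next lemma says that $r$ is controlled by the past.

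\begin{lemma}\label{lem:forward}
If $\lambda\le r_0$ and $S\le1/\lambda$ on $Q_\lambda(P)$, then $r(P)\ge c_0\lambda$. In particular, $r(0,\cdot)\ge c_0r_0$.
\end{lemma}

\begin{proof}
Write $P=(t_0,x_0)$, and for $t\ge t_0$ let $\varrho(t,x)=\lambda/2-|x-x_0|-(t-t_0)/s_0$. It suffices to show that $S\varrho<1$ on the cone $\{\varrho\ge0\}$.

Otherwise, let $P'=(t',x')$ be an earliest point of the cone with $S\varrho=1$, and put $\rho=\varrho(P')$. Then $\ell_\alpha\le\rho\le\lambda/2$, and $S\le2/\rho$ on $Q_{\rho/2}(P')$. By \eqref{persist}, $S>1/(2\rho)$ at the point $(\max\{t'-s_0\rho,0\},x')$. But this point either lies in the cone and has $\varrho=2\rho$, or lies in $Q_\lambda(P)$. In both cases $S\le1/(2\rho)$ there, a contradiction.
\end{proof}

We shall use the local energy identity. Put $e=\frac12\int_0^1u^2\dd z$ and $j=\frac12\int_0^1u^3\dd z$. Since $u$ has zero vertical mean, the pressure drops out. In rescaled variables,
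\begin{equation}\label{energy}
e_t+j_x+\mu\Lambda^\alpha e=-\mathcal E,\qquad \mathcal E(t,x)=\frac{\mu c_\alpha}2\int_\R\frac{\|u(t,x)-u(t,y)\|_{L^2_z}^2}{|x-y|^{1+\alpha}}\dd y.
\end{equation}

\begin{proposition}[$\eps$-regularity]\label{prop:eps}
There are $\delta,\theta\in(0,1)$ such that, if $R\le\min\{t,r_0\}$ and $\V(P,R)\le\delta$, then $r(P)\ge\theta R$.
\end{proposition}

\begin{proof}
We may assume $R\ge\ell_\alpha$. Rescale so that $P=0$ and $R=1$. Put $L=1+1/s_0$ and $\lambda_1=1/(4L)$, and let $\lambda_0\ll\lambda_1$.

\emph{Step 1: a good time.} Let $\zeta_0\ge0$ be a cutoff that equals $1$ on $[-L,L]$ and is supported in $[-2L,2L]$. Test \eqref{energy} with $\zeta=|t|^{-1}\zeta_0(x/|t|)$ on $-\lambda_1\le t\le-\lambda_0$. This gives
\[
\iint\mathcal E\zeta\le C+\iint\big(e\zeta_t+j\zeta_x-\mu e\Lambda^\alpha\zeta\big).
\]
The functions $\zeta_t$, $\zeta_x$ and $\Lambda^\alpha\zeta$ have zero integral in $x$. So we may subtract from $e$ and $j$ their averages over $|x|\le1$. The region $|x|\le1$ then contributes at most $C(\lambda_0)\sqrt\delta$, and the region $|x|>1$ at most $C$.

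Put $d(t)=\int_{|x|\le L|t|}\mathcal E\dd x$. For $\delta$ small depending on $\lambda_0$, we obtain $\int_{-\lambda_1}^{-\lambda_0}d(t)|t|^{-1}\dd t\le C$. Hence there is $\lambda\in[\lambda_0,\lambda_1/2]$ with $\int_{-2\lambda}^{-\lambda}d\le\eta\lambda$, where $\eta=C/\log(\lambda_1/\lambda_0)$. By the weak-type maximal inequality, there is $t_0\in[-2\lambda,-\frac32\lambda]$ such that
\begin{equation}\label{good}
\int_{t_0}^td(s)\dd s\le C\eta\,(t-t_0)\qquad\text{for }t_0\le t\le-\lambda.
\end{equation}

\emph{Step 2: propagation.} For $t_0\le t\le0$, let $\varrho=\min\{t-t_0,\ \lambda+|t|/s_0-|x|\}$. We claim that $S\varrho<1$ on $\{\varrho\ge0\}$. Otherwise, let $P'=(t',x')$ be an earliest point with $S\varrho=1$, and put $\rho=\varrho(P')$. As before, \eqref{persist} holds at $P'$. There are three cases.
\begin{itemize}
\item If $t'-t_0>3\rho$, then $\varrho\ge2\rho$ at $(t'-s_0\rho,x')$. This contradicts the first part of \eqref{persist}.
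\item If $t'-t_0\le3\rho$ and $t'\le-\lambda$, then $Q_{s_0\rho}(P')$ lies in $\{t\ge t_0,\ |x|\le L|t|\}$. The second part of \eqref{persist} gives $\int_{t_0}^{t'}d\ge c\rho$. This contradicts \eqref{good} once $\lambda_0$ is small.
\item If $t'-t_0\le3\rho$ and $t'>-\lambda$, then $\rho\ge\lambda_0/6$. The second part of \eqref{persist} gives $\V(0,1)\ge c\lambda_0^3$, which is false once $\delta$ is small.
\end{itemize}
The claim implies $S\le2/\lambda$ on $Q_{\lambda/2}(0)$. Lemma~\ref{lem:forward} finishes the proof, with $\theta=c_0\lambda_0/2$.
\end{proof}

\begin{lemma}\label{lem:count}
If $R\le\min\{t,r_0\}$ and $k\ge1$, then
\[
\big|\{y:\ |y-x|\le R,\ r(t,y)<\theta2^{-k}R\}\big|\le CR/k.
\]
\end{lemma}

\begin{proof}
We may assume $R\ge\ell_\alpha$. Rescale so that $(t,x)=0$ and $R=1$. By Proposition~\ref{prop:eps}, each $y$ in the set has $\V((0,y),2^{-i})>\delta$ for $0\le i\le k$. On the other hand, by Fubini's theorem,
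\[
\int_{-1}^1\sum_{i\ge0}\V((0,y),2^{-i})\dd y\le C\int_{-1}^0\int_{-2}^2\int_{-2}^2\frac{\|u(s,y)-u(s,y')\|_{L^2_z}^2}{|y-y'|^2}\dd y\dd y'\dd s\le C\int_{-1}^0\int_{-2}^2\mathcal E.
\]
The last integral is bounded, as we see by testing \eqref{energy} with a fixed cutoff in $x$.
\end{proof}

\section{Absence of concentration}\label{sec:conc}

Fix $T>0$. Constants may now depend on $N$ and $T$, but $\delta$ and $\theta$ remain universal.

\subsection{Blow-up limits}
A \emph{concentrating sequence} consists of solutions $u_n\in\F$ and points $P_n=(t_n,x_n)$, with $t_n\le T$, at which the regularity scale of $u_n$ tends to zero. By Lemma~\ref{lem:forward}, $t_n$ stays away from $0$. Rescale $u_n$ about $P_n$ at its regularity scale there. We keep the notation $u_n,w_n,r_n$ for the rescaled functions, and we consider them for $t\le0$. The viscosities $\mu_n$ lie in $[\nu,C]$. Along a subsequence, the following properties hold.
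\begin{enumerate}
\item[(B1)] $r_n\to r$ locally uniformly, and $r(0)=1$. Let $\Reg=\{r>0\}$. For each $R$, the measure of $\{|x|\le R:r(t,x)<\eta\}$ tends to zero with $\eta$, uniformly in $t$. In particular, every time slice of $\Reg$ has full measure. Also, $r(t,\cdot)$ is unbounded for every $t$.
\item[(B2)] $u_n\to u$ and $w_n\to w$ locally uniformly on $\Reg\times[0,1]$, and $|w_n|\le Cz/r_n$.
\item[(B3)] The limit satisfies $\V(0,2/\theta)\ge\delta$.
\end{enumerate}
These follow from Lemma~\ref{lem:count}, Lemma~\ref{lem:local} and Proposition~\ref{prop:eps}, respectively. We call $(u,w,r)$ a \emph{blow-up limit}. We never need it to solve an equation. Since the regularity scale is Lipschitz, any bounded sequence of points in the rescaled half-plane corresponds again to a concentrating sequence.

A \emph{path} from time $t_1<0$ is a function $0\le\varphi\in C_c^\infty(\R^2)$ such that
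\[
\varphi(0,0)>0,\qquad \varphi(t,\cdot)\not\equiv0\ \text{ for }t_1\le t\le0,\qquad \Sigma:=\supp\varphi\cap\{t_1\le t\le0\}\subset\Reg.
\]
Let $\mathcal N\subset\Reg$ be a neighborhood of a point $(t_1,x_1)$, and let $\tau>0$ be small. For every $\eta>0$ there are a path and a step function $\sigma$ with
\begin{equation}\label{path}
\Sigma\cap\{t\le t_1+\tau\}\subset\mathcal N,\qquad 1/r\le\sigma(t)\ \text{ on }\Sigma\cap\{t\ge t_1+\tau\},\qquad\int_{t_1+\tau}^0\sigma\le\eta.
\end{equation}
To construct it, take a bump function in $\mathcal N$ that ends just after time $t_1+\tau$, and a bump function at the origin with short time support. Then add finitely many bump functions in the region where $r$ is large, which meets every time slice by (B1).

The following strong maximum principle uses the nonlocal dissipation to carry positivity along a path.

\begin{lemma}\label{lem:barrier}
Let $\varphi$ be a path. Let $I_n(t)=[z_n^-(t),z_n^+(t)]\subset[0,1]$ be nondegenerate intervals with continuous, piecewise $C^1$ endpoints, such that
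\[
\dot z_n^-\ge w_n(t,x,z_n^-),\qquad \dot z_n^+\le w_n(t,x,z_n^+)\qquad\text{on }\Sigma.
\]
Let $L_n=\pa_t+\beta_n\pa_x+w_n\pa_z+\mu_n\Lambda^{\alpha_n}$ with $|\beta_n|\le b$. Suppose that, for $t_1\le t\le0$ and $z\in I_n(t)$, the smooth functions $h_n$ satisfy:
\begin{enumerate}
\item[(i)] $h_n\ge-C$ for all $x$, and $h_n\ge-o(1)$ locally uniformly in $\Reg$;
\item[(ii)] $L_nh_n\ge-o(1)$ uniformly on $\Sigma$;
\item[(iii)] for some $c,\tau>0$, either $h_n\ge c$ on $\Sigma\cap\{t=t_1\}$, or $L_nh_n\ge c$ on $\Sigma\cap\{t\le t_1+\tau\}$.
\end{enumerate}
Then $\liminf_n\min_{z\in I_n(0)}h_n(0,0,z)>0$.
\end{lemma}

\begin{proof}
At the zeros of $\varphi$ in $\Sigma$, its gradient vanishes and $\Lambda^{\alpha_n}\varphi$ is uniformly negative. By compactness there is $K$ such that
\[
\varphi_t+b|\varphi_x|+\mu_n\Lambda^{\alpha_n}\varphi\le K\varphi\qquad\text{on }\Sigma.
\]
Put $c'=c/\max\varphi$. In the first case of (iii), let $m'+Km=0$ and $m(t_1)=c'$. In the second, let $m'+Km=c'\mathbf 1_{[t_1,t_1+\tau]}$ and $m(t_1)=0$. In both cases $m\ge0$ and $m(0)>0$.

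Fix $\eta>0$ and set $g=h_n-m\varphi+\eta(1+t-t_1)$. For large $n$ and $z\in I_n(t)$, we have $L_ng\ge\eta/2$ on $\Sigma$. Also $g>0$ at the points of $\Sigma$ where $t=t_1$ or $\varphi=0$.

Suppose that $g$ has an earliest zero with $(t,x)\in\Sigma$ and $z\in I_n(t)$. At this point $\varphi>0$, so $g_x=0$. Moreover $g_t+w_ng_z\le0$; at an endpoint of $I_n(t)$ this follows from the hypothesis on $\dot z_n^\pm$. Fix a large $R$. For large $n$, we have $g(t,y,z)\ge0$ whenever $|y|\le R$ and $r(t,y)\ge1/R$. The remaining points $y$ stay at a fixed distance from $\Sigma$, and $g\ge-C$ there. By (B1), their contribution to $\mu_n\Lambda^{\alpha_n}g$ is at most $\eta/4$ if $R$ is large. So $L_ng\le\eta/4$, a contradiction.

Thus $g>0$ on $\Sigma$ for large $n$. Evaluate at the origin and let $\eta\to0$.
\end{proof}

\subsection{A convex functional}
For $0<z<1$, define
\[
\chi(t,x,z)=\int_z^1\frac{\mathrm dz'}{v(t,x,z')},\qquad\text{so that}\quad \frac{|\log z|}b\le\chi\le\frac{|\log z|}a.
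\]
Define also
\[
\mathcal Q(x,y)=\int_z^1\frac{(v(y)-v(x))^2}{v(x)^2v(y)}\dd z',\qquad \D(t,x,z)=\nu c_\alpha\int_\R\frac{\mathcal Q(x,y)}{|x-y|^{1+\alpha}}\dd y\ge0.
\]

\begin{lemma}\label{lem:chi}
Every member of $\F$ satisfies
\begin{equation}\label{chieq}
\chi_t+f\chi_x+\nu\Lambda^\alpha\chi=\frac wv-\D.
\end{equation}
The function $\Phi=\chi^{-1/2}$ satisfies
\begin{equation}\label{Phieq}
D\Phi\ge\Phi^3\big(c\,\D-Cz^{1/2}/r\big).
\end{equation}
\end{lemma}

\begin{proof}
The right side of the second equation in \eqref{fv} is $v^2(w/v)_z$. Multiply that equation by $-v^{-2}$ and integrate over $[z,1]$. Since
\[
\chi(y)-\chi(x)=-\int_z^1\frac{v(y)-v(x)}{v(x)^2}\dd z'+\mathcal Q(x,y),
\]
we have $\nu\Lambda^\alpha\chi=-\nu\int_z^1v^{-2}\Lambda^\alpha v\dd z'-\D$. This proves \eqref{chieq}. As $\chi_z=-1/v$, it follows that $D\chi=v\chi_x-\D$.

With $\bar v=\psi-zf$, integration by parts gives
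\[
\chi_x=-\big[\bar v_xv^{-2}\big]_z^1-2\int_z^1\bar v_x\,\omega\,v^{-3}\dd z'.
\]
Hence $|v\chi_x|\le Cz^{1/2}/r$ by \eqref{nearwall}.

Write $\chi(y)=s^2\chi(x)$ with $0<s\le\sqrt{b/a}$. By the Cauchy--Schwarz inequality, $(\chi(y)-\chi(x))^2\le\mathcal Q\,\chi(y)$, that is, $\mathcal Q\ge\chi(x)(s^2-1)^2/s^2$. Therefore the Taylor remainder
\[
\mathcal T(x,y):=\Phi(y)-\Phi(x)+\tfrac12\Phi(x)^3\big(\chi(y)-\chi(x)\big)=\Phi(x)\frac{(s-1)^2(s+2)}{2s}
\]
is at most $\frac12\Phi(x)^3\mathcal Q\,\big(1-(s+1)^{-2}\big)$. Inserting this bound in
\[
D\Phi=-\tfrac12\Phi^3D\chi-\nu c_\alpha\int_\R\frac{\mathcal T(x,y)}{|x-y|^{1+\alpha}}\dd y
\]
gives \eqref{Phieq}.
\end{proof}

Note that $\mathcal Q\ge b^{-3}\|v(y)-v(x)\|^2_{L^2(z,1)}$. Together with (B2), this gives the following fact.
\begin{enumerate}
\item[(B4)] Let $0\le z_*<1$, and suppose that $v(t_1,x,\cdot)|_{(z_*,1)}$ is not the same for all $x$ with $(t_1,x)\in\Reg$. Then each point $(t_1,x_1)\in\Reg$ has a neighborhood on which $\D_n\ge c>0$ for large $n$, uniformly for $0<z\le z_*+o(1)$.
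\end{enumerate}

\subsection{The vorticity near the walls}
Let $q$ denote either of the functions
\begin{equation}\label{q}
\omega-\max_{\pa\Omega}\omega_0,\qquad \min_{\pa\Omega}\omega_0-\omega.
\end{equation}
Then $Dq=0$, $|q|\le b$, and $q\le0$ on the walls.

\begin{proposition}\label{prop:wall}
For all members of $\F$ and all $t\le T$,
\[
q\le C|\log z|^{-1/2}\qquad\text{and}\qquad q\le C|\log(1-z)|^{-1/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{refl}, it suffices to find $k$ such that $H:=ke^{kt}\Phi-q>0$ for $t\le T$, $0<z<1$, and all members of $\F$. Suppose that for each large integer $k$ this fails for some $u_k$. At $t=0$ we have $q\le Nz$, so $H>0$. The function $q_+/\Phi$ is continuous on $[0,T]\times\Omega$ and vanishes on the walls. Hence $H$ has an earliest zero $(P_k,z_k)$, with $t_k>0$ and $0<z_k<1$.

Put $\Phi_k=\Phi(P_k,z_k)$. Then $\Phi_k\le b/k$, so $z_k\to0$. At the zero we have
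\[
0\ge DH=ke^{kt_k}(k\Phi+D\Phi).
\]
By \eqref{Phieq}, $k\,r(P_k)\le C\Phi_k^2\to0$. Thus $(u_k,P_k)$ is a concentrating sequence, and we pass to a blow-up limit.

Since $f=-\int_0^1v\dd z$, property (B3) gives a time $t_1<0$ at which (B4) applies with $z_*=0$. Take a path from $t_1$ as in \eqref{path}, where $\mathcal N$ is a neighborhood given by (B4). Choose $A$ with $|w_k|\le Az$ on $\Sigma$, and set
\[
z_k^\pm(t)=z_ke^{\pm(1+A|t|)}.
\]
Let $h_k\ge0$ be the rescaling of $H/(ke^{kt_k}\Phi_k^3)$. On the intervals $I_k(t)$, the ratio $\Phi/\Phi_k$ is bounded above and below. Also, the rescaling of $e^{k(t-t_k)}$ tends to $1$ uniformly on $[t_1,0]$. Take $\beta_k=u_k$. Then \eqref{Phieq} gives $L_kh_k\ge c\D_k-o(1)$ on $\Sigma$. By Lemma~\ref{lem:barrier}, $\liminf h_k(0,0,z_k)>0$. But $h_k(0,0,z_k)=0$.
\end{proof}

\subsection{A Liouville theorem}

\begin{proposition}\label{prop:Liou}
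Let $0<z_1<1$. No blow-up limit satisfies $w\le0$ on $\Reg\times\{z_1\}$.
\end{proposition}

\begin{proof}
Suppose that one does. The function $\chi_1=\chi(\cdot,\cdot,z_1)$ of this limit is bounded on $\Reg$. Choose $P_k\in\Reg$ with $\chi_1(P_k)\to\chi_*:=\sup_\Reg\chi_1$, and rescale the limit about $P_k$ at scale $r(P_k)$. For each $k$, choose $n_k$ so large that $u_{n_k},w_{n_k},r_{n_k}$ are within $1/k$ of $u,w,r$ in the new variables. For $u$ and $w$ we require this on $\{|P|\le k,\ r\ge1/k\}$, and for $r$ on $\{|P|\le k\}$. For $n_k$ large enough, the corresponding points form a concentrating sequence.

Its blow-up limit, which we again call $(u,w,r)$, satisfies
\[
w\le0\ \text{ on }\Reg\times\{z_1\},\qquad \chi_1\le\chi_1(0)=\chi_*\ \text{ on }\Reg.
\]
This construction preserves the property that $\omega$ is independent of $x$ for $z<z_1$. (Such statements always refer to the time slices of $\Reg$.)

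Along the new sequence, put $h_n=\chi_*-\chi_n(\cdot,\cdot,z_1)$, $I_n=[0,1]$ and $\beta_n=f_n$. By \eqref{chieq},
\[
L_nh_n=\Big(\D_n-\frac{w_n}{v_n}\Big)\Big|_{z=z_1}.
\]
So (i) and (ii) of Lemma~\ref{lem:barrier} hold for every path. Since $h_n(0,0)\to0$, condition (iii) must fail. In view of \eqref{path} and (B4), this implies
\[
w=0\ \text{ on }\Reg\times\{z_1\},\qquad v\text{ is independent of }x\text{ for }z>z_1.
\]
These statements hold for $t<0$, and by continuity for $t=0$. In particular, $\omega$ is independent of $x$ for $z>z_1$.

Now apply the reflection \eqref{refl}. We get a blow-up limit with $w=0$ at height $1-z_1$, in which $\omega$ is independent of $x$ below that height. Repeating the argument at height $1-z_1$, we obtain a blow-up limit in which $\omega$ is independent of $x$ both below and above it. Since $u$ has zero vertical mean, $u$ is then independent of $x$. This contradicts (B3).
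\end{proof}

\subsection{The uniform bound}

\begin{proposition}\label{prop:range}
For either choice of $q$ in \eqref{q}, every concentrating sequence satisfies
\[
\limsup_n\ \max_z\,q_n(P_n,z)\le0.
\]
\end{proposition}

\begin{proof}
Consider all limits of pairs $(q_n(P_n,z_n),z_n)$, where $(u_n,P_n)$ is a concentrating sequence and $z_n\in[0,1]$. By a diagonal argument they form a compact set. Suppose that the largest value $q_*$ of the first coordinate is positive. Let $z_1$ be the least height at which it is attained. By Proposition~\ref{prop:wall}, $0<z_1<1$.

Take a sequence that realizes $(q_*,z_1)$, pass to a blow-up limit, and put $h_n=q_*-q_n$. On compact subsets of the half-plane, the choice of $q_*$ and $z_1$ gives
\begin{equation}\label{extremal}
h_n\ge-o(1)\ \text{ for all }z,\qquad h_n\ge c(z')>0\ \text{ for }z\le z'<z_1\text{ and large }n.
\end{equation}

By Proposition~\ref{prop:Liou} and continuity, $w(t_1,x_1,z_1)>0$ at some point $(t_1,x_1)\in\Reg$ with $t_1<0$. So there are a neighborhood $\mathcal N$ of this point and $c,\eta_0>0$ such that, for large $n$,
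\[
w_n\ge c\qquad\text{on }\mathcal N\times[z_1-\eta_0,z_1+\eta_0]\subset\Reg\times(0,1).
\]
Fix a small $\tau<\eta_0/c$. Let $C_1$ be twice the constant in (B2), and take a path as in \eqref{path} with $(1+C_1)\eta<c\tau$. Define $z^-=0$, and define $z^+$ by
\[
z^+(0)=z_1+\eta,\qquad \dot z^+=-C_1\sigma\ \text{ on }(t_1+\tau,0],\qquad \dot z^+=c\ \text{ on }[t_1,t_1+\tau].
\]
Then $|z^+-z_1|\le\eta_0$ and $z^+(t_1)<z_1$, and the intervals $[z^-,z^+]$ satisfy the hypothesis of Lemma~\ref{lem:barrier} for large $n$. With $\beta_n=u_n$ we have $L_nh_n=0$. Conditions (i) and (iii) follow from \eqref{extremal}. Hence $\liminf h_n(0,0,z_n)>0$, which contradicts the choice of the sequence.
\end{proof}

\begin{theorem}\label{thm:slope}
Let $\eps_*=\sqrt\delta/3$. There is $C=C(a,b,\nu,N,T)$ such that every member of $\F$ with $\osc_{\pa\Omega}\omega_0\le\eps_*$ satisfies $r\ge1/C$, and hence $S\le C$, for $t\le T$.
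\end{theorem}

\begin{proof}
Otherwise there is a concentrating sequence of such solutions. By Proposition~\ref{prop:range}, the rescaled vorticity has oscillation at most $\eps_*+o(1)$ on $K\times[0,1]$, for every compact subset $K$ of the half-plane. Since $u_n$ has zero vertical mean, the blow-up limit satisfies $|u(t,x,z)-u(t,y,z)|\le\eps_*$ on $\Reg$. Thus $\V(0,2/\theta)\le4\eps_*^2<\delta$, contrary to (B3).
\end{proof}

\section{Well-posedness above the threshold}\label{sec:wp}

Let $u_0$ satisfy \eqref{data} with $\|\omega_0\|_{C^2}\le N$, and consider the solutions in $\F$ with this datum. By Theorem~\ref{thm:slope}, Lemma~\ref{lem:local} and \eqref{interp}, for $t\le T$ we have
\begin{equation}\label{unif}
|w|+\sup_z\|u\|_{C^{4/5}_x}\le C,\qquad u\text{ has a modulus of continuity depending only on }a,b,\nu,N,T.
\end{equation}
We shall use the inequality
\begin{equation}\label{tri}
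\Big|\int_\T g_xh_1h_2\dd x\Big|\le C\|g\|_{C^{4/5}}\big(\|h_1\|_{L^2}\|h_2\|_{H^{1/4}}+\|h_1\|_{H^{1/4}}\|h_2\|_{L^2}\big).
\end{equation}
It holds because $g_x\in B^{-1/5}_{\infty,\infty}$, while finite differences show that the expression in parentheses controls $h_1h_2$ in $B^{1/4}_{1,\infty}$.

\subsection{Energy estimates and existence}
Multiply $D\omega=0$ by $\Lambda\omega$. Since $\Lambda^\alpha\ge\Lambda$ on $\T$,
\[
\frac12\ddt\|\Lambda^{1/2}\omega\|^2+\nu\|\omega_x\|^2\le\Big|\int_\Omega u\,\omega_x\Lambda\omega\Big|+C\|\omega_z\|\|\omega_x\|.
\]
Write $\Lambda=\mathcal H\pa_x$, where $\mathcal H$ is the Hilbert transform. The integral on the right equals $\frac12\int_\Omega\omega_x[u,\mathcal H]\omega_x$. By \eqref{unif}, $u$ is the sum of a uniformly small function and a bounded trigonometric polynomial in $x$ of fixed degree. The commutator with the polynomial involves only finitely many modes. So the integral is at most $\frac\nu4\|\omega_x\|^2+C$.

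Next, $D\omega_z=u_x\omega_z-\omega\omega_x$. By \eqref{tri},
\[
\frac12\ddt\|\omega_z\|^2+\nu\|\Lambda^{1/2}\omega_z\|^2\le C\|\omega_z\|\|\omega_z\|_{1/4}+b\|\omega_x\|\|\omega_z\|.
\]
Adding the two inequalities and applying Gr\"onwall's lemma, we obtain, uniformly in $\alpha$,
\begin{equation}\label{omegabound}
\sup_{t\le T}\big(\|\Lambda^{1/2}\omega\|^2+\|\omega_z\|^2\big)+\int_0^T\big(\|\omega_x\|^2+\|\Lambda^{1/2}\omega_z\|^2\big)\dd t\le C.
\end{equation}

Let $\alpha\downarrow1$ along a subsequence. For every $T$, the velocities $u$ converge uniformly and the $w$ converge weakly-$*$. We pass to the limit in
\[
u_t+(u^2)_x+(uw)_z+p_x+\nu\Lambda^\alpha u=0,\qquad p=-\int_0^1u^2\dd z.
\]
The result is a global solution with $\alpha=1$ that satisfies $a\le\omega\le b$, \eqref{unif} and \eqref{omegabound}. Since $\|u_x\|\le\|\omega_x\|$, the equation holds almost everywhere and $u_t\in L^2(0,T;L^2)$. We call it a \emph{limit solution}.

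\subsection{Stability and uniqueness}

\begin{proposition}\label{prop:stab}
Let $u$ be a limit solution. If $\tilde u$ is another limit solution, then \eqref{Lip} holds. If $\tilde u$ is any classical solution, then \eqref{Lip} holds with a constant that depends also on $\tilde u$.
\end{proposition}

\begin{proof}
Put $V=\tilde u-u$ and $\Psi=\int_0^zV$. The energy identity for the difference is
\[
\frac12\ddt\|V\|^2+\nu\|\Lambda^{1/2}V\|^2=-\int_\Omega u_xV^2+\int_\Omega\Psi_x\,\omega V.
\]
We apply \eqref{tri} to the first integral and \eqref{Leib} to the second. Since $\sup_z\|\Lambda^{1/2}\Psi\|_{L^2_x}\le\|V\|_{1/2}$, they are together at most
\[
C\|V\|\|V\|_{1/4}+C\|\Psi\|_{1/2}\|V\|_{1/2}+C\|V\|_{1/2}\|\omega_x\|\|V\|.
\]
Hence
\begin{equation}\label{Venergy}
\ddt\|V\|^2+\nu\|V\|_{1/2}^2\le C\|\Psi\|_{1/2}^2+C(1+\|\omega_x\|^2)\|V\|^2.
\end{equation}

To control $\|\Psi\|_{1/2}$, we use the spectral bound. By \eqref{psi},
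\[
\Psi_t+\B_u\Psi_x+\nu\Lambda\Psi=G:=-\B_V\tilde\psi_x=-V\tilde w-2\int_0^zV\tilde u_x\dd z'+2z\int_0^1V\tilde u_x\dd z'.
\]
We have $\|G\|_{-1/2}\le C\|V\|_{1/4}$. For a limit solution this follows from \eqref{unif} and \eqref{tri}. For a classical solution it follows from $\|G\|_{L^2_z}\le C\|V\|_{L^2_z}\|\tilde u_x\|_{L^2_z}$ and the embeddings $H^{1/4}_x\subset L^4_x$ and $L^{4/3}_x\subset H^{-1/2}_x$.

Let $U\in\U$. By Lemma~\ref{lem:group}, the semigroup of $\pa_t+\B_U\pa_x+\nu\Lambda$ has norm at most $Ce^{-c|\xi|t}$ on the Fourier mode $\xi$. So on an interval $J=[t_0,t_1]$ of length at most $1$,
\begin{equation}\label{frozen}
\int_J\|\phi\|_{1/2}^2\le C\|\phi(t_0)\|^2+C\int_J\|(\pa_t+\B_U\pa_x+\nu\Lambda)\phi\|_{-1/2}^2.
\end{equation}
Take smooth functions $\zeta_i(x)$ with $\sum\zeta_i^2=1$, supported in intervals of length $\rho$ centered at points $x_i$. Let $\tilde\zeta_i$ be a cutoff at scale $\rho$ that equals $1$ on $\supp\zeta_i$. Put $U_i=u(t_0,x_i,\cdot)$ and $g_i=\tilde\zeta_i(u-U_i)$. Then
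\[
(\pa_t+\B_{U_i}\pa_x+\nu\Lambda)(\zeta_i\Psi)=-\B_{g_i}(\zeta_i\Psi)_x+\zeta_i'\B_u\Psi+\nu[\Lambda,\zeta_i]\Psi+\zeta_iG.
\]
If $|J|\le\tau(\rho)$, then \eqref{unif} gives $\sup_z\|g_i\|_{C^{3/5}_x}\le C\rho^{1/5}$ on $J$. Functions in $C^{3/5}$ are multipliers on $H^{-1/2}$. By the second formula in \eqref{B}, the first term on the right has $\|\cdot\|_{-1/2}$ norm at most $C\rho^{1/5}\|\zeta_iV\|_{1/2}$. The next two terms are at most $C_\rho\|V\|$ in $L^2$.

Apply \eqref{frozen} and sum over $i$. Since $[\Lambda^{1/2},\zeta_i]$ is bounded on $L^2$,
\[
\int_J\|\Psi\|_{1/2}^2\le C\rho^{2/5}\int_J\|V\|_{1/2}^2+C_\rho\Big(\|V(t_0)\|^2+\int_J\|V\|_{1/4}^2\Big).
\]
Fix $\rho$ small, use $\|V\|_{1/4}^2\le\|V\|\|V\|_{1/2}$, and insert the result in the integral of \eqref{Venergy}. By \eqref{omegabound} and Gr\"onwall's lemma, \eqref{Lip} holds on each interval of length $\tau(\rho)$. Iteration gives it on $[0,T]$.
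\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GWP}]
Let $u$ be a limit solution. Apply Proposition~\ref{prop:stab} to $\tilde u=u(t,x+h,z)$, divide by $|h|$, and let $h\to0$. This gives $u_x\in L^\infty(0,T;L^2)\cap L^2(0,T;H^{1/2}_xL^2_z)$. Together with \eqref{omegabound}, it shows that $u$ is classical. Uniqueness and \eqref{Lip} follow from Proposition~\ref{prop:stab}.
\end{proof}

\subsection{The optimal constants}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $A=a+(b-a)d$. By \eqref{Gamma}, $4\Gamma^2$ is the maximum over $d$ of $dA\,(b(1-d)-A)$, and it is attained at some $d>0$.

The sum of the factors $dA$ and $b(1-d)-A$ is $(b-a)(1-d)^2$. Hence $\Gamma<(b-a)/4$. Taking $d=(b-a)/(2a)$ shows that $\Gamma\to(b-a)/4$ as $a\to\infty$ with $b-a$ fixed.

Also,
\[
dA\,(b(1-d)-A)\le\tfrac14b^2d(1-d)^2\le\tfrac1{27}b^2.
\]
Equality requires $d=\frac13$ and $A=b/3$, that is, $a=0$. Hence $\Gamma<b/(6\sqrt3)$, and $\Gamma\to b/(6\sqrt3)$ as $a\to0$.

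The two strict inequalities and Theorem~\ref{thm:GWP} give global well-posedness, with $a=\min\omega_0$ and $b=\max\omega_0$. (If $\omega_0$ is constant, take $b$ slightly larger.) The two limits and Theorem~\ref{thm:ill} give optimality.
\end{proof}

\appendix

\section{Schauder estimates with operator coefficients}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:Sch}]
(a) Let $\Delta_j$ be the Littlewood--Paley projections in $x$, and let $\vartheta$ be a cutoff supported in $\frac14\le|\xi|\le4$ that equals $1$ on $\frac12\le|\xi|\le2$. After a dilation, the semigroup acts on the $j$-th block through the multiplier
\[
\vartheta(\xi)\exp\big(-i2^jt\xi B-\mu t|2^j\xi|^\alpha\big).
\]
For $j\ge2$ its norm is at most $C\exp(-(\nu-\gamma)t|2^j\xi|^\alpha)$. Each $\xi$-derivative costs a factor $C(1+2^{j\alpha}t)$. So the multiplier and its first two derivatives are $O(e^{-c2^jt})$, and its operator-valued kernel has $L^1$ norm $O(e^{-c2^jt})$. By Duhamel's formula,
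\[
\|\Delta_j\phi(t)\|_{L^\infty}\le C\|\Delta_j\phi(-\tau)\|_{L^\infty}+C2^{-j}\sup_I\|\Delta_jG\|_{L^\infty}.
\]
The low frequencies are controlled by $\|\phi\|_{L^\infty}$. The Littlewood--Paley characterization of H\"older norms, which holds for any Banach space $X$, gives (a).

(b) Let $P_0$ be a point of the smaller cylinder. Let $\zeta(t,x)$ be a cutoff that equals $1$ near $P_0$ and is supported within distance $\rho<(1-\kappa)/4$ of it. With $B_0=B(P_0)$,
\[
(\pa_t+B_0\pa_x+\mu\Lambda^\alpha)(\zeta\phi)=(B_0-B)(\zeta\phi)_x+\zeta G+(\zeta_t+\zeta_xB)\phi+\mu[\Lambda^\alpha,\zeta]\phi.
\]
In $C^{1/10}$, the first term on the right is at most
\[
C\rho^{1/15}\|\zeta\phi\|_{C^{11/10}}+C_\rho\|(\zeta\phi)_x\|_{L^\infty}\le2C\rho^{1/15}\|\zeta\phi\|_{C^{11/10}}+C_\rho A.
\]
The next two terms are at most $C_\rho A$.

For the commutator, split $\phi=\phi_1+\phi_2$, where $\|\phi_1\|_{C^{1/5}(\R)}\le CA$ and $\phi_2$ vanishes within a fixed distance of $\supp\zeta$. Then $[\Lambda^\alpha,\zeta]\phi_2=-\zeta\Lambda^\alpha\phi_2$ is smooth in $x$, with bounds $C_\rho A$. Moreover,
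\[
[\Lambda^\alpha,\zeta]\phi_1=\phi_1\Lambda^\alpha\zeta-c_\alpha\int_\R\frac{(\zeta(x+y)-\zeta(x))(\phi_1(x+y)-\phi_1(x))}{|y|^{1+\alpha}}\dd y.
\]
The numerator has $C^{1/10}_x$ norm at most $C_\rho A\min\{1,|y|^{11/10}\}$. Since $\alpha\le\frac{21}{20}$, the integral is at most $C_\rho A$ in $C^{1/10}$.

The initial value of $\zeta\phi$ vanishes if $\tau=1$, and it is at most $C_\rho A$ in $C^{11/10}$ if $\tau<1$. Apply (a), and fix $\rho$ small enough to absorb the first term. A finite covering of the smaller cylinder proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT} E. Abdo, Q. Lin, and C. Tan. Well-posedness and ill-posedness of the primitive equations with fractional horizontal dissipation. arXiv:2508.12883, 2025.

\bibitem{CKN} L. Caffarelli, R. Kohn, and L. Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 35:771--831, 1982.

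\bibitem{CV} L. Caffarelli and A. Vasseur. Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation. \emph{Ann. of Math.}, 171:1903--1930, 2010.

\bibitem{CINT} C. Cao, S. Ibrahim, K. Nakanishi, and E. S. Titi. Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics. \emph{Comm. Math. Phys.}, 337:473--482, 2015.

\bibitem{CLT} C. Cao, J. Li, and E. S. Titi. Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion. \emph{Comm. Pure Appl. Math.}, 69:1492--1531, 2016.

\bibitem{CT} C. Cao and E. S. Titi. Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics. \emph{Ann. of Math.}, 166:245--267, 2007.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba. A maximum principle applied to quasi-geostrophic equations. \emph{Comm. Math. Phys.}, 249:511--528, 2004.

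\bibitem{GN} Y. Guo and T. Nguyen. A note on Prandtl boundary layers. \emph{Comm. Pure Appl. Math.}, 64:1416--1438, 2011.

\bibitem{HKN} D. Han-Kwan and T. Nguyen. Ill-posedness of the hydrostatic Euler and singular Vlasov equations. \emph{Arch. Ration. Mech. Anal.}, 221:1317--1344, 2016.

\bibitem{KNS} A. Kiselev, F. Nazarov, and R. Shterenberg. Blow up and regularity for fractal Burgers equation. \emph{Dyn. Partial Differ. Equ.}, 5:211--240, 2008.

\bibitem{KNV} A. Kiselev, F. Nazarov, and A. Volberg. Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. \emph{Invent. Math.}, 167:445--453, 2007.

\bibitem{LT} Q. Lin and C. Tan. Global well-posedness for the 2D primitive equations with subcritical horizontal dissipation. arXiv:2610.04840, 2026.

\bibitem{Pon} L. S. Pontryagin, V. G. Boltyanskii, R. V. Gamkrelidze, and E. F. Mishchenko. \emph{The Mathematical Theory of Optimal Processes}. Interscience, 1962.

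\bibitem{Ren} M. Renardy. Ill-posedness of the hydrostatic Euler and Navier--Stokes equations. \emph{Arch. Ration. Mech. Anal.}, 194:877--886, 2009.

\bibitem{Sil} L. Silvestre. On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion. \emph{Adv. Math.}, 226:2020--2039, 2011.

\bibitem{TY} C. Tan and Z. Ye. Global well-posedness of the 2D primitive equations with fractional horizontal dissipation. arXiv:2511.02723, 2025.

\bibitem{Tes} V. M. Teshukov. On the hyperbolicity of the long wave equations. \emph{Dokl. Akad. Nauk SSSR}, 284:555--559, 1985.

\bibitem{Wong} T. K. Wong. Blowup of solutions of the hydrostatic Euler equations. \emph{Proc. Amer. Math. Soc.}, 143:1119--1125, 2015.

\bibitem{You} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.}, 67:251--282, 1936.

\end{thebibliography}

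\end{document}
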